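\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Val}{\mathrm{CoV}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ex}{\exists^{f}}
\newcommand{\LS}{L\"owenheim--Skolem}

\title[The L\"owenheim--Skolem theorem for co-valuations]{A short proof of the L\"owenheim--Skolem theorem for the logic of co-valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Malicki's logic of co-valuations, formulas are evaluated at minimal finite covers instead of tuples. Its downward \LS\ theorem says that every structure in a countable signature receives an elementary embedding from one carried by a second-countable compact $T_1$ space. We prove this theorem directly from the definitions. First we discard all but countably many covers, keeping the points; then we replace the points with maximal ideals, keeping the covers. The proof needs neither the duality for $\omega$-posets nor any rewriting of formulas. The second step applies to every structure in every signature, and it also lets us deduce compactness and omitting types from their first-order versions.
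\end{abstract}

\maketitle

\section{Introduction}

The downward \LS\ theorem replaces a structure with a small one that satisfies the same formulas. For a compact space, the useful meaning of ``small'' is second-countable rather than countable. So a logic for such spaces should allow one to control the number of open sets while leaving the number of points free.

Logics that quantify over points as well as open sets, such as that of Flum and Ziegler \cite{FlZi}, make both countable. Another possibility is to keep only a lattice of open or closed sets, and to recover the points by Wallman's construction \cite{Wa}. This underlies Bankston's model theory of compact Hausdorff spaces \cite{Ba}, where one obtains metrizable spaces from countable elementary sublattices. More recently, Yamamoto \cite{Ya}, building on Kruckman's cologic, studied a logic whose formulas describe finite covers by regular closed sets.

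The logic of co-valuations, introduced by Malicki \cite{Ma}, starts with no topology at all. A structure is a relational structure together with a directed family of minimal finite covers, and quantifiers range over ways of breaking a cover into smaller pieces. Topology enters through the downward \LS\ theorem \cite[Theorem 5.4]{Ma}, which we regard as the main result of that paper. It states that, in a countable signature, every admissible cover lies in the range of an elementary embedding of a compact $\omega$-structure. Such a structure is a second-countable compact $T_1$ space with closed relations and a suitable countable family of open covers.

The proof in \cite{Ma} selects a chain of covers, turns it into a graded poset, and applies the duality of Barto\v s, Bice and Vignati \cite{BaBiVi}, with its bands, caps and selectors. Further arguments show that the spectrum preserves the order and the minimality of the levels, and that it satisfies the axioms of a structure. Elementarity is checked along the chain. It is then extended to the remaining covers by a theorem on rewriting formulas \cite[Theorem 4.10]{Ma}, which rests on an amalgamation property and a bound on the size of common fragmentations.

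We prove the same statement (Theorem \ref{th:LS}) without these tools. The idea is to use, in place of a chain, all the finite unions of members of admissible covers. They form a join-semilattice, and its maximal ideals form a compact $T_1$ space. The passage to this space preserves finite unions and the property of being a finite cover. Minimality and consolidation are defined in just these terms, so they carry over at once. Hence every structure has a compact copy with the same system of covers (Theorem \ref{th:Compact}), and the \LS\ theorem follows by closing a countable set under witnesses. The only outside result used is Zorn's lemma.

The space of maximal ideals is not new. It goes back to Wallman \cite{Wa}, and was developed for join-semilattices by Bice and Kubi\'s \cite{BiKu} and by Delzell, Ighedo and Madden \cite{DeIgMa}. Its points correspond to complements of the minimal selectors of \cite{BaBiVi}. We prove the few facts about it that we need. The closure under witnesses and the use of Axiom (II) for atomic formulas are adapted from \cite{Ma}. Our contribution is to separate the two steps, and to observe that Wallman's construction then transfers the whole logic.

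Sections 2 and 3 deal with minimal covers and the compact space they determine. Section 4 recalls the logic and constructs compact copies. The proof of the \LS\ theorem is completed in Section 5.1. Section 5.2, which that proof does not use, derives compactness and omitting types.

\section{Relations and covers}

For a relation $v \subseteq X \times M$, $x \in X$, and $S \subseteq X$, put
\[ [x]_v=\{a \in M: (x,a) \in v\}, \qquad v(S)=\bigcup_{x \in S} [x]_v. \]
We call the sets $[x]_v$ the \emph{members} of $v$, and identify $v$ with the indexed family of its members. For $\rho \subseteq X \times Y$ and $w \subseteq Y \times M$, the composition $\rho \circ w \subseteq X \times M$ satisfies $(\rho \circ w)(S)=w(\rho(S))$.

Let $X$ be finite. A relation $v \subseteq X \times M$ is a \emph{co-valuation} on $M$ in $X$, written $v \in \Val(X,M)$, if
\[ v(S)=M \iff S=X \qquad (S \subseteq X). \]
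Equivalently, the members of $v$ cover $M$, and each $x \in X$ has a \emph{private point}, that is, a point of $M \setminus v(X \setminus \{x\})$.

\begin{proposition}
\label{pr:Minimal}
Let $w \in \Val(Y,M)$, and let $X$ be finite.
\begin{enumerate}
\item For $S,S' \subseteq Y$, we have $w(S) \subseteq w(S')$ iff $S \subseteq S'$.
\item For $\rho \subseteq X \times Y$, we have $\rho \circ w \in \Val(X,M)$ iff $\rho \in \Val(X,Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A private point of $y$ belongs to $w(S)$ iff $y \in S$, which gives (1). By (1), $w(\rho(S))=M$ iff $\rho(S)=Y$, which gives (2).
\end{proof}

For $\rho \in \Val(X,Y)$ and $w \in \Val(Y,M)$, the co-valuation $C_\rho(w)=\rho \circ w$ is the \emph{consolidation} of $w$ with \emph{pattern} $\rho$, and we say that $w$ \emph{fragments} it. By (2), $w$ fragments a co-valuation $v$ iff every member of $v$ is a union of members of $w$. In particular, fragmentation is transitive. A family $V$ of co-valuations is \emph{directed} if any two of its elements are fragmented by a common element of $V$.

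\section{Constructing compact spaces from covers}
\label{se:Spaces}

Throughout this section, $V$ is a non-empty directed family of co-valuations on a non-empty set $M$. We say that $w \in V$ \emph{resolves} a set $A \subseteq M$ if $A=w(S)$ for some $S$. Let $\Lambda$ be the family of all sets resolved by some element of $V$. By directedness, any finitely many sets in $\Lambda$ are resolved by a single $w \in V$. Thus $\Lambda$ contains $\emptyset$ and $M$, and is closed under finite unions.

\begin{lemma}
\label{le:Refine}
If $w \in V$ resolves $A_1, \ldots, A_n$, and these sets cover $M$, then every member of $w$ is contained in some $A_k$.
\end{lemma}

\begin{proof}
Write $A_k=w(S_k)$. Then $w(\bigcup_k S_k)=M$, so $\bigcup_k S_k$ contains every index of $w$.
\end{proof}

Call a family $I \subseteq \Lambda$ \emph{proper} if no finite subfamily of $I$ covers $M$. Let $N$ be the set of all maximal proper families. By Zorn's lemma, every proper family is contained in an element of $N$. For $A \in \Lambda$, put
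\[ A^*=\{ I \in N: A \notin I \}. \]

\begin{lemma}
\label{le:Star}
\leavevmode
\begin{enumerate}
\item $\emptyset^*=\emptyset$, and $(A \cup B)^*=A^* \cup B^*$ for $A,B \in \Lambda$. In particular, $A \subseteq B$ implies $A^* \subseteq B^*$.
\item For $\mathcal{A} \subseteq \Lambda$, the sets $A^*$, $A \in \mathcal{A}$, cover $N$ iff some finite subfamily of $\mathcal{A}$ covers $M$.
\item There is a map $e:M \to N$ such that $e(a) \in A^*$ implies $a \in A$, for all $a \in M$ and $A \in \Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I \in N$. Adding to $I$ a set from $\Lambda$ that is covered by finitely many elements of $I$ leaves it proper, so every such set is already in $I$. Hence $\emptyset \in I$, and $A \cup B \in I$ iff $A,B \in I$.

(2) The sets $A^*$, $A \in \mathcal{A}$, fail to cover $N$ iff $\mathcal{A} \subseteq I$ for some $I \in N$, that is, iff $\mathcal{A}$ is proper.

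(3) Let $e(a)$ be any element of $N$ containing the proper family $\{A \in \Lambda: a \notin A\}$.
\end{proof}

For $v \in V$ in $X$, define $v^* \subseteq X \times N$ by $[x]_{v^*}=([x]_v)^*$.

\begin{proposition}
\label{pr:Transfer}
Every $v^*$ is a co-valuation on $N$. The maps $A \mapsto A^*$ and $v \mapsto v^*$ are injective, and, for all $u,v \in V$ and patterns $\rho$,
\[ u=C_\rho(v) \iff u^*=C_\rho(v^*). \]
\end{proposition}

\begin{proof}
By Lemma \ref{le:Star}(1) and (2), $v^*(S)=v(S)^*$, and $v^*(S)=N$ iff $v(S)=M$. So $v^*$ is a co-valuation.

Suppose that $A^*=B^*$, and write $A=w(S)$, $B=w(S')$ with $w \in V$. Then $w^*(S)=w^*(S')$, so $S=S'$ by Proposition \ref{pr:Minimal}(1), and $A=B$. Hence both maps are injective. Finally, the two sides of the displayed equivalence say, respectively, that $[x]_u=v([x]_\rho)$ and that $([x]_u)^*=v([x]_\rho)^*$, for all $x$. These are equivalent by injectivity.
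\end{proof}

\begin{proposition}
\label{pr:Topology}
The sets $A^*$, $A \in \Lambda$, form a basis of a compact $T_1$ topology on $N$, and every open cover of $N$ is refined by some $w^*$ with $w \in V$.
\end{proposition}

\begin{proof}
We have $M^*=N$. Let $I \in A^* \cap B^*$. As $I$ is maximal and closed under finite unions, there is $C \in I$ with $A \cup C=B \cup C=M$. Take $w \in V$ resolving $A$, $B$, $C$, and a member $D$ of $w$ with $I \in D^*$. Since $I \notin C^*$, we have $D \not\subseteq C$. By Lemma \ref{le:Refine}, $D \subseteq A$ and $D \subseteq B$, so $I \in D^* \subseteq A^* \cap B^*$. Thus we have a basis.

Let $\mathcal{U}$ be an open cover of $N$. The basic sets that are contained in elements of $\mathcal{U}$ cover $N$. By Lemma \ref{le:Star}(2), there are $A_1^*, \ldots, A_n^*$ among them with $A_1 \cup \dots \cup A_n=M$. If $w$ resolves $A_1, \ldots, A_n$, then $w^*$ refines $\mathcal{U}$ by Lemma \ref{le:Refine}. As $w^*$ is a finite cover, $N$ is compact.

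If $I,J \in N$ are distinct, then, by maximality, there is $A \in J \setminus I$. The set $A^*$ contains $I$ but not $J$, so $N$ is $T_1$.
\end{proof}

\section{The logic of co-valuations}

\subsection{Structures and satisfaction}
The following definitions are those of \cite[Section 4]{Ma}, where patterns are denoted by $\geq$.

Fix a relational signature $L$ and a countably infinite set of variables. A \emph{context} is a finite set of variables; from now on, all co-valuations and patterns are indexed by contexts. The \emph{formulas} in context $X$ are built with $\neg$ and $\wedge$ from $\top$, from $R(\bar{x})$, where $R \in L$ and $\bar{x}$ is a tuple in $X$, and from $\Ex_\rho \phi$, where $\rho \in \Val(X,Y)$ and $\phi$ is a formula in context $Y$. There is no equality symbol. A \emph{sentence} is a formula in a fixed one-element context.

Let $M$ be a first-order $L$-structure, and let $V$ be a non-empty family of co-valuations on $M$ that is closed under consolidations. Its elements are called \emph{admissible}. For $v \in V$, the relation $M \models_v \phi$ is defined in the usual way for $\top$, $\neg$, $\wedge$, and by
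\begin{align*}
M \models_v R(x_1, \ldots, x_n) &\iff R^M \cap ([x_1]_v \times \dots \times [x_n]_v) \neq \emptyset,\\
M \models_v \Ex_\rho \phi &\iff v=C_\rho(w) \text{ and } M \models_w \phi \text{ for some } w \in V.
\end{align*}
The set of formulas satisfied by $v$ is denoted by $\tp(v)$. Sentences are evaluated at the co-valuation whose only member is $M$. The pair $(M,V)$ is a \emph{structure} if the following axioms hold.
\begin{enumerate}[(I)]
\item $V$ is directed.
\item If $v \in V$ and $M \models_v R(x_1, \ldots, x_n)$, then there are $w \in V$, indices $y_1, \ldots, y_n$ of $w$, and $(a_1, \ldots, a_n) \in R^M$ such that, for each $k$, $[y_k]_w \subseteq [x_k]_v$ and $a_k$ is a private point of $y_k$.
\end{enumerate}

For structures $(N,W)$ and $(M,V)$, an \emph{elementary embedding} is a context-preserving injection $f:W \to V$ such that, for all $u,w \in W$, patterns $\rho$, and formulas $\phi$,
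\[ u=C_\rho(w) \iff f(u)=C_\rho(f(w)), \qquad N \models_w \phi \iff M \models_{f(w)} \phi. \]

\subsection{Compact structures}
A structure $(N,W)$ is \emph{compact} if $N$ carries a compact $T_1$ topology such that every admissible co-valuation is an open cover, every open cover is refined by an admissible co-valuation, and every $R^N$ is closed in the product topology. It is an \emph{$\omega$-structure} if there are $w_i \in W$, $i \in \NN$, such that each $w_{i+1}$ fragments $w_i$, and every element of $W$ is a consolidation of some $w_i$.

\begin{theorem}
\label{th:Compact}
For every structure $(M,V)$, in any signature, there are a compact structure $(N,W)$ and a bijective elementary embedding $W \to V$.
\end{theorem}

\begin{proof}
Let $\Lambda$, $N$, and $e$ be as in Section \ref{se:Spaces}, and put $W=\{v^*: v \in V\}$. By Proposition \ref{pr:Transfer}, $v \mapsto v^*$ is a bijection from $V$ onto $W$ that preserves and reflects consolidations. So $W$ is closed under consolidations and satisfies Axiom (I). For $R \in L$ of arity $n$, define
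\[ R^N=N^n \setminus \bigcup \Big\{ \prod_{k} A_k^* : A_1, \ldots, A_n \in \Lambda, \ R^M \cap \prod_k A_k=\emptyset \Big\}. \]
This set is closed, and the other conditions for a compact structure hold by Proposition \ref{pr:Topology}. It remains to verify Axiom (II) and the equivalence
\begin{equation}
\label{eq:Elementary}
N \models_{v^*} \phi \iff M \models_v \phi.
\end{equation}

If $N \models_{v^*} R(\bar{x})$, then $M \models_v R(\bar{x})$ by the definition of $R^N$. Conversely, suppose that $M \models_v R(\bar{x})$, and take $w$, $\bar{y}$, $\bar{a}$ as in Axiom (II). Put $I_k=e(a_k)$. Whenever $\bar{I} \in \prod_k A_k^*$, Lemma \ref{le:Star}(3) gives $\bar{a} \in R^M \cap \prod_k A_k$. Hence $\bar{I} \in R^N$. By the same lemma, $I_k \notin [y]_{w^*}$ for $y \neq y_k$, so $I_k$ is a private point of $y_k$ in $w^*$. Moreover, $[y_k]_{w^*} \subseteq [x_k]_{v^*}$. Thus $N \models_{v^*} R(\bar{x})$, and $w^*$, $\bar{y}$, $\bar{I}$ witness Axiom (II) for this formula. This proves both \eqref{eq:Elementary} for atomic formulas and Axiom (II) for $(N,W)$.

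Now \eqref{eq:Elementary} follows by induction on $\phi$. The connectives are immediate. For $\Ex_\rho \phi$, the elements of $W$ that fragment $v^*$ with pattern $\rho$ are exactly the $w^*$ such that $w \in V$ fragments $v$ with pattern $\rho$. So $v^* \mapsto v$ is the required embedding.
\end{proof}

\section{Model theory}

\subsection{The downward \LS\ theorem}
Let $(M,V)$ be a structure. Call a non-empty $V_0 \subseteq V$ a \emph{Skolem family} if
\begin{enumerate}[(a)]
\item $V_0$ is closed under consolidations;
\item $V_0$ is directed;
\item for $v \in V_0$, the co-valuation $w$ in Axiom (II) can always be chosen in $V_0$;
\item if $v \in V_0$ and $M \models_v \Ex_\rho \phi$, then there is $w \in V_0$ with $v=C_\rho(w)$ and $M \models_w \phi$.
\end{enumerate}
In (d), satisfaction refers to $(M,V)$.

\begin{lemma}
\label{le:Skolem}
Every countable Skolem family $V_0$ is the range of an elementary embedding $W \to V$ for some compact $\omega$-structure $(N,W)$.
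\end{lemma}

\begin{proof}
By (a)--(c), $(M,V_0)$ is a structure. The inclusion $V_0 \to V$ is elementary, by induction on formulas: the atomic case does not involve the family of admissible co-valuations, and the quantifier step is (d). Let $(N,W)$ be given by Theorem \ref{th:Compact} for $(M,V_0)$, and enumerate $W=\{u_i: i \in \NN\}$. Put $w_0=u_0$, and let $w_{i+1} \in W$ fragment both $w_i$ and $u_{i+1}$. This sequence shows that $(N,W)$ is an $\omega$-structure.
\end{proof}

\begin{theorem}[{Malicki \cite[Theorem 5.4]{Ma}}]
\label{th:LS}
Suppose that $L$ is countable, $(M,V)$ is a structure in signature $L$, and $v_0 \in V$. Then $v_0$ lies in the range of an elementary embedding $f:W \to V$ for some compact $\omega$-structure $(N,W)$. Consequently, $N$ and $M$ satisfy the same sentences, and $\tp(v_0)$ is realized in $N$.
\end{theorem}

\begin{proof}
There are countably many contexts, patterns, and formulas. So, for a countable subset of $V$, conditions (a)--(d) ask for only countably many further co-valuations, all of which can be found in $V$. Start with $\{v_0\}$, add such co-valuations, and repeat $\omega$ times. The union is a countable Skolem family containing $v_0$. Apply Lemma \ref{le:Skolem}.
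\end{proof}

\begin{remark}
The space $N$ is second-countable, because the family $\Lambda$ associated with $V_0$ is countable. The same proof puts any given countable subset of $V$ into the range of $f$.
\end{remark}

\subsection{Compactness and omitting types}
We now combine the above with a translation into first-order logic. A translation of this kind, with contact algebras in place of semilattices, is used for cologic in \cite{Ya}.

For a structure $(M,V)$, write $\Lambda(M)$ for the family $\Lambda$ of Section \ref{se:Spaces}. We view it as a first-order structure in the signature $\hat{L}$ consisting of $\cup$, constants for $\emptyset$ and $M$, and a symbol $\hat{R}$ for each $R \in L$, where
\[ \hat{R}(A_1, \ldots, A_n) \iff R^M \cap (A_1 \times \dots \times A_n) \neq \emptyset. \]
A co-valuation is admissible iff all its members are in $\Lambda(M)$, since some $w \in V$ then fragments it. We also need two bounds.
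\begin{enumerate}[(B1)]
\item Any $n$ sets in $\Lambda(M)$ are resolved by an admissible co-valuation with at most $2^n$ members. Indeed, write them as $w(S_1), \ldots, w(S_n)$, and merge indices of $w$ that belong to the same sets $S_k$.
\item In Axiom (II), one can take $w$ with at most $n+1$ members, by merging all indices other than $y_1, \ldots, y_n$.
\end{enumerate}

\begin{lemma}
\label{le:Translation}
The following translations exist, uniformly for all structures $(M,V)$ in signature $L$.
\begin{enumerate}
\item For each formula $\phi$ in context $X$, there is an $\hat{L}$-formula $\hat{\phi}$ that holds of an $X$-indexed tuple $v$ in $\Lambda(M)$ iff $v$ is a co-valuation and $M \models_v \phi$.
\item For each $\hat{L}$-formula $\theta(z_1, \ldots, z_n)$, context $X$, and sets $S_1, \ldots, S_n \subseteq X$, there is a formula $\phi$ in context $X$ such that, for all $v \in V$ in $X$,
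\[ M \models_v \phi \iff \Lambda(M) \models \theta(v(S_1), \ldots, v(S_n)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Being a co-valuation, and the relation $v=C_\rho(w)$, are quantifier-free conditions in $\hat{L}$. So (1) follows by induction on $\phi$.

We prove (2) by induction on $\theta$, for all $X$ and $S_k$ at once. Each term evaluates to $v(S)$ for a set $S$ independent of $v$. The equation $v(S)=v(S')$ holds iff $S=S'$, and $\hat{R}(v(S_1), \ldots, v(S_n))$ is the disjunction of the formulas $R(\bar{x})$ with $\bar{x} \in \prod_k S_k$. The connectives are immediate. For $\exists z \, \theta(z_1, \ldots, z_n,z)$, fix one context of each size up to $2^{|X|+1}$. By (B1), the elements of $\Lambda(M)$ are exactly the sets $w(S)$, where $w$ is an admissible fragmentation of $v$ in one of these contexts $Y$, and $S \subseteq Y$. If $v=C_\rho(w)$, then $v(S_k)=w(\rho(S_k))$. So we take the disjunction, over the finitely many triples $(Y,\rho,S)$, of the formulas $\Ex_\rho \psi$, where $\psi$ translates $\theta$ for $Y$ and $\rho(S_1), \ldots, \rho(S_n),S$.
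\end{proof}

The two-sorted structures $(M,\Lambda(M),\in)$ form, up to isomorphism, a first-order axiomatizable class. The axioms state that $\in$ is extensional, that the symbols of $\hat{L}$ have their intended meaning, and that (B1) and the bounded form (B2) of Axiom (II) hold, with ``admissible'' read as ``having all members in the second sort''. Conversely, in a model of these axioms, the co-valuations with members in the second sort form a structure, and its family $\Lambda$ is the second sort. Thus first-order compactness, Lemma \ref{le:Translation}(1), and Theorem \ref{th:Compact} give:

\begin{corollary}[{cf.\ \cite[Corollary 5.3]{Ma}}]
Let $p$ be a set of formulas in one context. If each finite subset of $p$ is realized in a structure, then $p$ is realized in a compact structure.
\end{corollary}

Condition (c) in the definition of a Skolem family mentions points. In the compact case, it can be expressed without them.

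\begin{lemma}
\label{le:Tube}
Let $(M,V)$ be a compact structure whose topology has $\Lambda(M)$ as a basis, and let $C_1, \ldots, C_n \in \Lambda(M)$. Then $R^M$ meets $\prod_k (M \setminus C_k)$ iff $\hat{R}(D_1, \ldots, D_n)$ holds for all $D_1, \ldots, D_n \in \Lambda(M)$ with $C_k \cup D_k=M$ for each $k$.
\end{lemma}

\begin{proof}
The forward implication is clear. Suppose that the product of the compact sets $M \setminus C_k$ misses the closed set $R^M$. An open set containing a finite product of compact sets contains a product of open neighborhoods of them \cite[Chapter 5, Theorem 12]{Ke}. So there are open sets $U_k \supseteq M \setminus C_k$ whose product misses $R^M$. By compactness, there are finite unions $D_k$ of basic sets with $M \setminus C_k \subseteq D_k \subseteq U_k$. Then $D_k \in \Lambda(M)$, $C_k \cup D_k=M$, and $\hat{R}(D_1, \ldots, D_n)$ fails.
\end{proof}

Let $T$ be a set of sentences. A set $p$ of formulas in context $X$ is \emph{isolated} over $T$ if there is a formula in context $X$ that is satisfied in some model of $T$, and implies every formula of $p$ in all models of $T$.

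\begin{theorem}[{cf.\ \cite[Corollary 5.9]{Ma}}]
\label{th:OM}
Suppose that $L$ is countable, $T$ has a model, and $p_i$, $i \in \NN$, are not isolated over $T$. Then $T$ has a compact $\omega$-model that realizes no $p_i$.
\end{theorem}

\begin{proof}
Let $\hat{T}$ be the set of $\hat{L}$-sentences true in $\Lambda(M)$ for every model $M$ of $T$. An $\hat{L}$-formula consistent with $\hat{T}$ is then satisfied in one such $\Lambda(M)$. Put $\hat{p}_i=\{\hat{\phi}: \phi \in p_i \cup \{\top\}\}$. If an $\hat{L}$-formula isolated $\hat{p}_i$ over $\hat{T}$, it would hold only of co-valuations, and its translation by Lemma \ref{le:Translation}(2), with singletons as the sets $S_k$, would isolate $p_i$. So no $\hat{p}_i$ is isolated.

A consistent first-order theory in a countable signature has a countable model omitting any given countably many non-isolated partial types \cite[Theorem 4.2.4]{Mar}. Let $\Lambda_0$ be such a model for $\hat{T}$ and the $\hat{p}_i$. Each finite part of the elementary diagram of $\Lambda_0$ is satisfied in $\Lambda(M)$ for some model $M$ of $T$. By first-order compactness, applied to the two-sorted class above, we may assume that $\Lambda_0 \prec \Lambda(M)$ for a model $(M,V)$ of $T$. In the proof of Theorem \ref{th:Compact}, $A \mapsto A^*$ is an $\hat{L}$-isomorphism from $\Lambda(M)$ onto $\Lambda(N)$, by Lemma \ref{le:Star}(1), Proposition \ref{pr:Transfer}, and \eqref{eq:Elementary}. So we may also assume that $M$ is compact, with basis $\Lambda(M)$.

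Let $V_0$ consist of the co-valuations with all members in $\Lambda_0$. It is a non-empty countable subset of $V$, it is closed under consolidations, and none of its elements realizes any $p_i$. Consider an instance of (b), (c), or (d) for elements of $V_0$. Take a witness $w \in V$, and fix its context $Y$ and the patterns or indices involved. The existence of a witness with these data is an $\hat{L}$-statement with parameters in $\Lambda_0$. For (b) and (d), this follows from Lemma \ref{le:Translation}(1). For (c), it follows from Lemma \ref{le:Tube} with $C_k=w(Y \setminus \{y_k\})$. As $\Lambda_0 \prec \Lambda(M)$, there is a witness in $V_0$. Hence $V_0$ is a Skolem family, and Lemma \ref{le:Skolem} gives the required model.
\end{proof}

\begin{remark}
Theorem \ref{th:OM} asserts the existence of a model. We do not reprove the refinement in \cite[Theorem 5.7]{Ma} that such models are comeager in a particular space of codes.
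\end{remark}

\begin{thebibliography}{99}
\bibitem{Ba} P. Bankston, \emph{Reduced coproducts of compact Hausdorff spaces}, J. Symb. Logic 52 (1987), 404--424.
\bibitem{BaBiVi} A. Barto\v s, T. Bice, A. Vignati, \emph{Constructing compacta from posets}, Publ. Mat. 69 (2025), 217--265.
\bibitem{BiKu} T. Bice, W. Kubi\'s, \emph{Wallman duality for semilattice subbases}, arXiv:2002.05943.
\bibitem{DeIgMa} C. N. Delzell, O. Ighedo, J. J. Madden, \emph{Conjunctive join-semilattices}, Algebra Universalis 82 (2021).
\bibitem{FlZi} J. Flum, M. Ziegler, \emph{Topological Model Theory}, Lecture Notes in Mathematics, Springer 1980.
\bibitem{Ke} J. L. Kelley, \emph{General Topology}, Van Nostrand 1955.
\bibitem{Ma} M. Malicki, \emph{A logic of co-valuations}, arXiv:2511.01011.
\bibitem{Mar} D. Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer 2002.
\bibitem{Wa} H. Wallman, \emph{Lattices and topological spaces}, Annals Math. 39 (1938), 112--126.
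\bibitem{Ya} K. Yamamoto, \emph{Cologic of closed covers of compacta and the pseudo-arc}, arXiv:2510.05591.
\end{thebibliography}

\end{document}
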